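\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gk}{\mathcal{G}_{k}}
\newcommand{\gkprime}{\mathcal{G}_{k'}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The homotopy types of looped $SU(4)$-gauge groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\gk$ for the $SU(4)$-gauge group over $S^{4}$ determined by the second Chern
class $k$. Cutler and Theriault proved that $\Omega\gk$ and $\Omega\gkprime$ are homotopy
equivalent rationally and at every prime exactly when $(60,k)=(60,k')$. We give a short
proof which treats all primes together and uses no stable splittings.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a compact Lie group which is simple and simply-connected. Each integer
$k\in\Z\cong\pi_{4}(BG)$ determines a principal $G$-bundle over $S^{4}$; for $G=SU(n)$ the
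integer is the second Chern class. The automorphisms of this bundle that cover the
identity of $S^{4}$ form its \emph{gauge group} $\gk$.

By a theorem of Crabb and Sutherland~\cite{CS}, the groups $\gk$ fall into finitely many
homotopy types. In the cases that have been worked out, the type is governed by a greatest
common divisor $(m,k)$. Kono~\cite{K} found $m=12$ for $SU(2)$, and Hamanaka and
Kono~\cite{HK} found $m=24$ for $SU(3)$. Up to localization, Theriault found $m=40$ for
$Sp(2)$~\cite{Th1} and $m=120$ for $SU(5)$~\cite{Th2}. See~\cite{Cu} for $Sp(3)$,
and~\cite{KTT,Ka} for $G_{2}$. For $SU(4)$, Cutler and Theriault~\cite{CT} obtained the
following classification, which we reprove here.

\begin{theorem}
\label{types}
Let $G=SU(4)$. The spaces $\Omega\gk$ and $\Omega\gkprime$ are homotopy equivalent
rationally and after localization at every prime if and only if $(60,k)=(60,k')$.
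\end{theorem}

The difficulty lies in showing that a connecting map
$\partial_{1}\colon SU(4)\to\Omega^{3}_{0}SU(4)$ is annihilated by $60$ once it is looped.
In~\cite{CT} the odd primes are handled by quoting~\cite{Th3}. At the prime $2$, the cofibre
of $SU(4)\to SU(4)/SU(2)\simeq S^{5}\times S^{7}$ is decomposed stably using Miller's
splittings~\cite{M}, and its triple suspension is then analysed using $\pi_{15}(S^{7})$ and
$\pi_{18}(S^{7})$. Calculations in $\pi_{15}(SU(4))$ leave one ambiguity. This is removed in
the last step by the fact that $S^{5}\vee S^{7}\to S^{5}\times S^{7}$ has a right homotopy
inverse after looping.

Our proof differs in two ways. First, we use that fact at the start. It lets us replace
$SU(4)$ by the part lying over $S^{5}\vee S^{7}$, which is the $10$-dimensional subspace
$SU(3)\cup Sp(2)$. The cells of dimensions $12$ and $15$ then play no role. Second, this
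subspace is a principal $S^{3}$-bundle over a suspension, so it can be compared directly with
the Hopf bundle. The comparison produces the one null homotopy we need, and takes the place
of the analysis of the cofibre. No separate argument is required at odd primes.

The rest of the method comes from earlier work. The reduction in Section~\ref{sec:prelim}
follows~\cite{S,Th1}, the factorization of the commutator through a Stiefel manifold is
Bott's~\cite{B}, and Lemma~\ref{relation} is an integral form of $2$-primary relations found
in~\cite[Sections 7 and 8]{CT}. These steps are all proved below. We quote only the standard
description of the evaluation fibration, Bott's formula for Samelson products, and a few low
dimensional homotopy groups of $SU(4)$ and of spheres.

\section{Reduction to the order of a looped connecting map}
\label{sec:prelim}

From now on $G=SU(4)$, and $i\colon S^{3}=SU(2)\to G$ is the inclusion of the upper left
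block. Maps are pointed and are often identified with their homotopy classes. We need the
following groups~\cite{MT}:
\begin{equation}
\label{SU4groups}
\begin{array}{|c|c|c|c|c|c|c|}\hline
 n & 4 & 5 & 6 & 7 & 8 & 10 \\ \hline
 \pi_{n}(G) & 0 & \Z & 0 & \Z & \Z/24 & \Z/120\oplus\Z/2 \\ \hline
\end{array}
\end{equation}
Let $t_{5}$ and $t_{7}$ generate $\pi_{5}(G)$ and $\pi_{7}(G)$.

Bott~\cite[Theorem 1]{B} proved that, for $n=r+s+1$, the Samelson product of generators of
$\pi_{2r+1}(U(n))$ and $\pi_{2s+1}(U(n))$ is $r!\,s!$ times a generator of
$\pi_{2n}(U(n))\cong\Z/n!$. Take $(r,s)=(1,2)$, and then map $G$ into $U(5)$ and take
$(r,s)=(1,3)$. This shows that
\begin{equation}
\label{Bott}
\langle i,t_{5}\rangle\text{ has order }12,\qquad
\langle i,t_{7}\rangle\text{ has order $b$ for some multiple $b$ of $20$}.
\end{equation}

The classifying space $B\gk$ is homotopy equivalent to the degree $k$ component of
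$\mathrm{Map}(S^{4},BG)$~\cite{AB,G}. Evaluation at the basepoint therefore yields a homotopy
fibration sequence
\begin{equation}
\label{evfib}
\gk\longrightarrow G\xrightarrow{\ \partial_{k}\ }\Omega^{3}_{0}G
\longrightarrow B\gk\longrightarrow BG,
\end{equation}
where $\Omega^{3}_{0}G$ is the basepoint component of $\Omega^{3}G$.
Lang~\cite[Theorem 2.6]{L} identified the adjoint of $\partial_{k}$ with the Samelson product
$\langle ki,1\rangle=k\langle i,1\rangle\colon\Sigma^{3}G\to G$. Hence
$\partial_{k}=k\partial_{1}$.

By~\eqref{SU4groups} and~\eqref{evfib}, $\gk$ is connected and $\pi_{1}(\gk)\cong\Z$. The
localization of $\Omega\gk$ means the loop space of the localization of $\gk$. Localizing
each component of $\Omega\gk$ separately gives the same homotopy type.

\begin{lemma}
\label{lower}
If $\Omega\gk\simeq\Omega\gkprime$ after localization at a prime $p$, then $(60,k)$ and
$(60,k')$ have the same $p$-part.
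\end{lemma}

\begin{proof}
Since $\pi_{4}(G)=\pi_{6}(G)=0$, the exact sequence of~\eqref{evfib} gives
\[
\pi_{3}(\Omega\gk)\cong\pi_{8}(G)\big/\,\Z\cdot k\langle i,t_{5}\rangle,\qquad
\pi_{5}(\Omega\gk)\cong\pi_{10}(G)\big/\,\Z\cdot k\langle i,t_{7}\rangle .
\]
By~\eqref{Bott} these groups have orders $2\,(12,k)$ and $\frac{240}{b}\,(b,k)$. So the
$p$-local homotopy type of $\Omega\gk$ determines the $p$-parts of $(12,k)$ and $(b,k)$. As
$20$ divides $b$, it also determines the $p$-part of $(20,k)$. Finally, $(60,k)$ is the least
common multiple of $(12,k)$ and $(20,k)$.
\end{proof}

The converse rests on the next statement, which is proved in Section~\ref{sec:proof}.

\begin{theorem}
\label{order}
The element $\Omega\partial_{1}$ of the group $[\Omega G,\Omega^{4}G]$ has order $60$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{types}, assuming Theorem~\ref{order}]
Lemma~\ref{lower} gives the ``only if'' direction. For the other we argue as
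in~\cite[Lemma 3.1]{Th1}. Suppose that $(60,k)=(60,k')$, localize at a prime $p$, and let
$p^{e}$ be the $p$-part of $60$. Power maps of exponent prime to $p$ are now
self-equivalences of $\Omega^{4}G$, so Theorem~\ref{order} gives $p^{e}\,\Omega\partial_{1}=0$.
Since $(p^{e},k)=(p^{e},k')$, there is an integer $u$ prime to $p$ with
$k'\equiv uk\pmod{p^{e}}$. Thus $\Omega\partial_{k'}$ is homotopic to $\Omega\partial_{k}$
followed by the $u^{th}$-power map, which is an equivalence. The homotopy fibres
$\Omega\gkprime$ and $\Omega\gk$ are therefore equivalent at $p$. Rationally,
$\Omega\partial_{k}$ and $\Omega\partial_{k'}$ are both null homotopic, so again their fibres
are equivalent.
\end{proof}

Nothing is localized in the remaining sections.

\section{The subspace $SU(3)\cup Sp(2)$}
\label{sec:subspace}

Let $H\cong S^{3}$ be the copy of $SU(2)$ in the lower right block of $G$, and let
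$q\colon G\to W=G/H$ be the quotient map. Taking the first two columns of a matrix identifies
$W$ with the space of orthonormal $2$-frames in $\mathbb{C}^{4}$. Projection to the first
vector is a bundle $W\to S^{7}$ with fibre inclusion $\iota_{5}\colon S^{5}\to W$. It has the
section
\[
\iota_{7}(v)=(v,Jv),\qquad
J(z_{1},z_{2},z_{3},z_{4})=(-\bar z_{2},\bar z_{1},-\bar z_{4},\bar z_{3}).
\]
Hence $\iota_{5}$ and $\iota_{7}$ induce isomorphisms
\begin{equation}
\label{Wgroups}
\pi_{n}(S^{5})\oplus\pi_{n}(S^{7})\cong\pi_{n}(W).
\end{equation}
Put $A=S^{4}\vee S^{6}$ and $\iota=(\iota_{5},\iota_{7})\colon\Sigma A\to W$. Define $X$ by
the pullback
\begin{equation}
\label{pullback}
\begin{CD}
X @>{j}>> G \\
@V{\pi}VV @VV{q}V \\
\Sigma A @>{\iota}>> W.
\end{CD}
\end{equation}
Concretely, $X$ is the union of the subgroup $SU(3)$ fixing the first basis vector and the
subgroup $Sp(2)$ commuting with $J$.

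\begin{lemma}
\label{rightinverse}
The map $\Omega j\colon\Omega X\to\Omega G$ has a right homotopy inverse.
\end{lemma}

\begin{proof}
By~\eqref{Wgroups}, the loop product of $\Omega\iota_{5}$ and $\Omega\iota_{7}$ is a homotopy
equivalence $\Omega S^{5}\times\Omega S^{7}\to\Omega W$. It factors through $\Omega\iota$, so
$\Omega\iota$ has a right homotopy inverse $\sigma$. As $q$ is a fibration,
looping~\eqref{pullback} gives a homotopy pullback. The identity of $\Omega G$ and the map
$\sigma\circ\Omega q\colon\Omega G\to\Omega\Sigma A$ become homotopic in $\Omega W$. They
therefore lift to a map $\Omega G\to\Omega X$, which is the required inverse.
\end{proof}

Next we describe the principal $S^{3}$-bundle $\pi$. Write $\Sigma A=CA/A$, where $CA$ is the
reduced cone. Since $CA$ is contractible, the quotient map lifts to a pointed map
$\lambda\colon CA\to X$. This sends $A$ into the fibre $H$, giving the clutching function
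\[
g\colon A\longrightarrow S^{3}.
\]
By construction, the restrictions of $g$ to $S^{4}$ and $S^{6}$ are $\Delta(\iota_{5})$ and
$\Delta(\iota_{7})$, where $\Delta\colon\pi_{n}(W)\to\pi_{n-1}(S^{3})$ is the connecting
homomorphism of $q$. Set
\[
\omega=\Delta(\iota_{7})\in\pi_{6}(S^{3}),\qquad
\omega_{7}=\Sigma^{4}\omega\in\pi_{10}(S^{7}).
\]

We use the following facts from~\cite{To}. For $n\geq 3$ the groups $\pi_{n+1}(S^{n})$ and
$\pi_{n+2}(S^{n})$ have order $2$, with generators $\eta_{n}$ and $\eta_{n}^{2}$, and the
threefold composite $\eta_{n}^{3}$ has order $2$. Also
\begin{equation}
\label{spheres}
\pi_{6}(S^{3})\cong\Z/12,\quad \pi_{10}(S^{7})\cong\Z/24,\quad
\pi_{11}(S^{7})=0,\quad \pi_{13}(S^{7})\cong\Z/2 .
\end{equation}

\begin{lemma}
\label{clutching}
With suitable signs for $t_{5}$ and $t_{7}$:
\begin{enumerate}
\item[(a)] $6\omega_{7}=\eta_{7}^{3}$, and $\omega_{7}$ is divisible by $2$;
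\item[(b)] $q_{*}t_{5}=2\iota_{5}$ and $q_{*}t_{7}=\iota_{5}\eta_{5}^{2}+6\iota_{7}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi_{4}(G)=\pi_{6}(G)=0$, the homomorphism $\Delta$ is onto for $n=5$ and $n=7$. Thus
$\Delta(\iota_{5})=\eta_{3}$, and so $\Delta(\iota_{5}\eta_{5}^{2})=\eta_{3}^{3}$ is the element
$6$ of $\pi_{6}(S^{3})\cong\Z/12$. By~\eqref{Wgroups}, this element and $\omega$ generate
$\Z/12$. Hence $\omega$ is itself a generator and $6\omega=\eta_{3}^{3}$. Suspending gives
$6\omega_{7}=\eta_{7}^{3}$ and $12\omega_{7}=0$. An element of $\Z/24$ annihilated by $12$ is
divisible by $2$, which proves~(a).

These values of $\Delta$ show that its kernel is infinite cyclic for $n=5$ and $n=7$, generated
by $2\iota_{5}$ and $\iota_{5}\eta_{5}^{2}+6\iota_{7}$ respectively. The kernel is the image of
$q_{*}$, which proves~(b).
\end{proof}

\section{The triple suspension of $\Sigma g\circ\pi$}
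\label{sec:null}

We now compare $\pi$ with the Hopf bundle, whose clutching function is the identity of
$S^{3}$. The cell structure used for this is the classical one for sphere bundles over
spheres; compare~\cite{JW}.

\begin{lemma}
\label{null}
The composite
$\Sigma^{3}X\xrightarrow{\Sigma^{3}\pi}\Sigma^{4}A\xrightarrow{\Sigma^{4}g}S^{7}$
is null homotopic.
\end{lemma}

\begin{proof}
For a pointed map $f\colon B\to S^{3}$, form $T(f)$ by attaching $CB\times S^{3}$ to $S^{3}$
along the map $B\times S^{3}\to S^{3}$ given by $(a,z)\mapsto f(a)z$. There are maps
\[
\pi_{f}\colon T(f)\to\Sigma B,\qquad \kappa_{f}\colon T(f)\to\Sigma B\wedge S^{3}
\]
which collapse $S^{3}$ and send $(w,z)\in CB\times S^{3}$ to $[w]$ and $[w]\wedge z$
respectively. The map $\kappa_{f}$ is the quotient by the subspace
$S^{3}\cup(CB\times\{1\})$, and this subspace is the mapping cone of $f$.

For $f=g$, the formula $(w,z)\mapsto\lambda(w)z$ defines a continuous bijection from the
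compact space $T(g)$ to $X$. It identifies $T(g)$ with $X$ and $\pi_{g}$ with $\pi$. For
$f=\mathrm{id}_{S^{3}}$, the mapping cone is a contractible subcomplex, so
$\kappa_{\mathrm{id}}$ is a homotopy equivalence. The map $Cg\times 1$ and the identity of
$S^{3}$ induce the middle arrow of a strictly commutative diagram
\[
\begin{CD}
\Sigma A\wedge S^{3} @<{\kappa_{g}}<< X @>{\pi}>> \Sigma A \\
@V{\Sigma g\wedge 1}VV @VVV @VV{\Sigma g}V \\
S^{4}\wedge S^{3} @<{\kappa_{\mathrm{id}}}<{\simeq}< T(\mathrm{id}) @>{\pi_{\mathrm{id}}}>> S^{4}.
\end{CD}
\]
Writing $h=\pi_{\mathrm{id}}\circ\kappa_{\mathrm{id}}^{-1}\colon S^{7}\to S^{4}$, we obtain
\[
\Sigma g\circ\pi\simeq h\circ(\Sigma g\wedge 1)\circ\kappa_{g}.
\]
So it is enough to show that
$\Sigma^{3}(h\circ(\Sigma g\wedge 1))\colon S^{11}\vee S^{13}\to S^{7}$ is null homotopic. Its
restriction to $S^{11}$ lies in $\pi_{11}(S^{7})=0$. Its restriction to $S^{13}$ is the image
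of $\pm\omega_{7}$ under the homomorphism
\[
\pi_{10}(S^{7})\longrightarrow\pi_{13}(S^{7})\cong\Z/2,\qquad
\alpha\longmapsto\Sigma^{3}(h\circ\alpha).
\]
This image is zero because $\omega_{7}$ is divisible by $2$, by Lemma~\ref{clutching}(a).
\end{proof}

\section{The proof of Theorem~\ref{order}}
\label{sec:proof}

The subgroup $H$ commutes with the image of $i$. So for $a$ in that image and $\gamma\in G$,
the commutator $a\gamma a^{-1}\gamma^{-1}$ depends only on $a$ and the coset $\gamma H$. This
gives a map $c\colon\Sigma^{3}W\to G$ with
\begin{equation}
\label{factor}
\langle i,1\rangle=c\circ\Sigma^{3}q .
\end{equation}
Let $d=3t_{7}\colon S^{7}\to G$.

\begin{lemma}
\label{relation}
In the group $[\Sigma^{4}A,G]$ we have $60\,(c\circ\Sigma^{3}\iota)=d\circ\Sigma^{4}g$.
\end{lemma}

\begin{proof}
Put $x=c\circ\Sigma^{3}\iota_{5}\in\pi_{8}(G)$ and $y=c\circ\Sigma^{3}\iota_{7}\in\pi_{10}(G)$.
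We must show that
\[
60x=d\eta_{7}\qquad\text{and}\qquad 60y=d\omega_{7}.
\]
Each of the groups $\pi_{8}(G)\cong\Z/24$ and $2\pi_{10}(G)\cong\Z/60$ has exactly one element
of order $2$. We check that both sides of the corresponding equation are that element. Note
that $\eta_{7}$, $\eta_{8}^{2}$ and $\omega_{7}$ are suspensions, so precomposition with them is
additive.

By~\eqref{factor} and Lemma~\ref{clutching}(b),
\[
\langle i,t_{5}\rangle=2x,\qquad \langle i,t_{7}\rangle=x\eta_{8}^{2}+6y .
\]
By~\eqref{SU4groups} we have $120x=0$ and $120y=0$. Multiplying the displayed equations by $30$
therefore gives $60x=30\langle i,t_{5}\rangle$ and $60y=30\langle i,t_{7}\rangle$. Both are
nonzero by~\eqref{Bott}. So $60x\in\pi_{8}(G)$ and $60y\in 2\pi_{10}(G)$ have order $2$.

The class $d\eta_{7}=t_{7}\eta_{7}$ is annihilated by $2$. By Lemma~\ref{clutching}(b) its image
under $q_{*}$ is $\iota_{5}\eta_{5}^{3}$, which is nonzero by~\eqref{Wgroups}. So it has order
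$2$, and $d\eta_{7}=t_{7}\eta_{7}=60x$.

The class $d\omega_{7}$ lies in $2\pi_{10}(G)$ by Lemma~\ref{clutching}(a). It is nonzero, since
the component of $q_{*}(d\omega_{7})$ in $\pi_{10}(S^{7})$ is $18\omega_{7}=\eta_{7}^{3}$.
Finally,
\[
2\,d\omega_{7}=t_{7}\circ 6\omega_{7}=t_{7}\eta_{7}\eta_{8}^{2}=(60x)\eta_{8}^{2}=0 .
\]
So $d\omega_{7}$ has order $2$, and $d\omega_{7}=60y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Use~\eqref{factor} and~\eqref{pullback}, then Lemma~\ref{relation}, and then
Lemma~\ref{null}, to obtain
\[
60\,\langle i,1\rangle\circ\Sigma^{3}j
=60\,(c\circ\Sigma^{3}\iota)\circ\Sigma^{3}\pi
=d\circ\Sigma^{4}g\circ\Sigma^{3}\pi=0 .
\]
Taking adjoints, $(60\,\partial_{1})\circ j$ is null homotopic, and hence so is
$(60\,\Omega\partial_{1})\circ\Omega j$. Precomposing with the right homotopy inverse from
Lemma~\ref{rightinverse} gives $60\,\Omega\partial_{1}=0$.

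On the other hand, by~\eqref{Bott} the image of $\Omega\partial_{1}$ in homotopy groups contains
elements of orders $12$ and $20$. So the order of $\Omega\partial_{1}$ is exactly $60$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.F. Atiyah and R. Bott, The Yang-Mills equations over Riemann surfaces,
\emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983), 523--615.

\bibitem{B} R. Bott, A note on the Samelson product in the classical groups,
\emph{Comment. Math. Helv.} \textbf{34} (1960), 249--256.

\bibitem{CS} M.C. Crabb and W.A. Sutherland, Counting homotopy types of gauge groups,
\emph{Proc. London Math. Soc.} \textbf{81} (2000), 747--768.

\bibitem{Cu} T. Cutler, The homotopy types of $Sp(3)$-gauge groups,
\emph{Topology Appl.} \textbf{236} (2018), 44--58.

\bibitem{CT} T. Cutler and S. Theriault, The homotopy types of $SU(4)$-gauge groups,
arXiv:1909.04643.

\bibitem{G} D.H. Gottlieb, Applications of bundle map theory,
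\emph{Trans. Amer. Math. Soc.} \textbf{171} (1972), 23--50.

\bibitem{HK} H. Hamanaka and A. Kono, Unstable $K^{1}$-group and homotopy type of certain
gauge groups, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{136} (2006), 149--155.

\bibitem{JW} I.M. James and J.H.C. Whitehead, The homotopy theory of sphere bundles over
spheres. I, \emph{Proc. London Math. Soc.} \textbf{4} (1954), 196--218.

\bibitem{Ka} M. Kameko, The $2$-local homotopy types of $G_{2}$-gauge groups,
arXiv:2512.06696.

\bibitem{KTT} D. Kishimoto, S. Theriault and M. Tsutaya, The homotopy types of
$G_{2}$-gauge groups, \emph{Topology Appl.} \textbf{228} (2017), 92--107.

\bibitem{K} A. Kono, A note on the homotopy type of certain gauge groups,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{117} (1991), 295--297.

\bibitem{L} G.E. Lang, The evaluation map and $EHP$ sequences,
\emph{Pacific J. Math.} \textbf{44} (1973), 201--210.

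\bibitem{M} H. Miller, Stable splittings of Stiefel manifolds,
\emph{Topology} \textbf{24} (1985), 411--419.

\bibitem{MT} M. Mimura and H. Toda, Homotopy groups of $SU(3)$, $SU(4)$ and $Sp(2)$,
\emph{J. Math. Kyoto Univ.} \textbf{3} (1964), 217--250.

\bibitem{S} W.A. Sutherland, Function spaces related to gauge groups,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{121} (1992), 185--190.

\bibitem{Th1} S.D. Theriault, The homotopy types of $Sp(2)$-gauge groups,
\emph{Kyoto J. Math.} \textbf{50} (2010), 591--605.

\bibitem{Th2} S.D. Theriault, The homotopy types of $SU(5)$-gauge groups,
\emph{Osaka J. Math.} \textbf{52} (2015), 15--29.

\bibitem{Th3} S.D. Theriault, Odd primary homotopy types of $SU(n)$-gauge groups,
\emph{Algebr. Geom. Topol.} \textbf{17} (2017), 1131--1150.

\bibitem{To} H. Toda, \emph{Composition methods in homotopy groups of spheres},
Annals of Mathematics Studies \textbf{49}, Princeton University Press, Princeton, N.J., 1962.

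\end{thebibliography}

\end{document}
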